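\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{center}
{\large\bf Gravitational Shock Waves for Myers--Perry\\
and Kerr--anti-de Sitter Black Holes}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gravitational shock wave of a rotating black hole is derived for every dimension $D\ge4$, for arbitrary rotation parameters and an arbitrary direction of motion, with zero or negative cosmological constant. The profile is a second derivative of the potential of a single ellipsoid, and its source is found explicitly. For Kerr and Kerr--anti-de Sitter black holes in four dimensions it is elementary on the whole wave front, and outside an ellipse it equals the wave of a displaced non-rotating particle. For $D\ge5$ it is shown that the rotation is hidden in this way only when $D$ is even, the rotation parameters have equal magnitudes and the motion is along the axis. Finally, the shift and the refraction of light rays are given exactly in the mass by a generating function whose first term is the profile.
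\end{abstract}

\section{Introduction}

When a black hole moves at nearly the velocity of light, its field is squeezed onto a null surface $u=0$. To leading order in the Lorentz factor $\gamma$ the metric becomes
\begin{equation}
ds^2=ds_0^2+\gamma H(b)\,\delta(u)\,du^2 , \label{shock}
\end{equation}
where $ds_0^2$ is the background and $b$ is the position on the wave front. For a Schwarzschild black hole of energy $p$, Aichelburg and Sexl \cite{AS} found $\gamma H=-4p\log b^2$. The corresponding wave with a cosmological constant is due to Hotta and Tanaka \cite{HT}; see \cite{HI} for higher dimensions.

Rotation makes the problem harder, because the answer depends on the direction of motion. After the early studies \cite{FP,LS}, Hayashi and Samura \cite{HS} boosted the Kerr metric along its axis and, on the equatorial plane, across it. They kept the mass $M$ finite. Balasin and Nachbagauer \cite{BN} boosted the distributional source of the Kerr metric in a general direction. They obtained $H$ in closed form for parallel and perpendicular motion, and as an expansion in the inclination otherwise. Their two closed forms were confirmed in \cite{BH,Y}, outside the source and on the whole front respectively. Outside the source, the Kerr wave is now known to be a displaced Aichelburg--Sexl wave for every direction \cite{BH,V,ACT}. Adamo, Cristofoli and Tourkine \cite{ACT} concluded that it has no long-range spin effects.

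Much less is known for other rotating black holes. Yoshino \cite{Y} treated the Myers--Perry metric \cite{MP} with one rotation parameter, for parallel and perpendicular motion. A linearized Myers--Perry source was constructed in momentum space from the multipole moments in \cite{BGPR}. Eikonal phases were then computed for special configurations in five dimensions, where a spin dependence was found to survive \cite{Probe}. We know of no expression for the profile with general rotation and direction, and of none for a boosted rotating black hole in anti-de Sitter space of dimension $D\ge4$.

In Sec.~II we solve all these cases together. The boost reduces to an integral along a null line, as in \cite{Y}. The main step is to show that the rotation parameters and the direction enter this integral only through one vector and one symmetric matrix, and that the integral is a second derivative of an ellipsoidal potential of the classical Dirichlet--Ferrers type \cite{Ch}. The source then follows in a few lines.

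In Sec.~III the integral is carried out in four dimensions. The result sums the expansion of \cite{BN} and extends it to a negative cosmological constant. In Sec.~IV we determine all cases in which the wave has no long-range spin effects.

In Sec.~V we turn to the shift and the refraction of light rays. The finite-mass terms of \cite{HS} turn out to depend on the coordinates, and we replace them by an exact description of the scattering. Sec.~VI contains the conclusions. Two longer calculations are placed in the appendices.

The velocity of light and Newton's constant are set to one.

\section{Gravitational Shock Waves for General Rotating Black Holes}

\subsection{The Metric and the Boost}

Let $d=D-2\ge2$, and write the cosmological constant as $-d(d+1)\lambda/2$ with $\lambda\ge0$. The background is
\begin{equation}
ds_0^2=-dt^2+dx^2-dZ^2/\lambda,\qquad Z^2+\lambda(t^2-x^2)=1,\qquad x\in\mathbb R^{D-1}.
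\end{equation}
For $\lambda=0$ we put $Z=1$ and omit $dZ$.

We collect the rotation parameters $a_i$ in the antisymmetric matrix $\hat a$ for which $\hat ax$ is the vector field $\sum a_i\partial_{\phi_i}$. The matrix $T=-\hat a^2$ has the double eigenvalues $a_i^2$, and one further eigenvalue zero if $D$ is even. As usual we assume $\lambda a_i^2<1$. With $s=r^2$ and $G=(s+T)^{-1}$, the radial coordinate $r$ is defined by
\begin{equation}
\Phi(x,s)\equiv x\cdot Gx-\frac{1+\lambda x^2}{1+\lambda s}
=\frac{x\cdot(1-\lambda T)Gx-1}{1+\lambda s}=0 . \label{Phi}
\end{equation}
The black hole metric is
\begin{align}
ds^2&=ds_0^2+f\,k^2,\qquad f=\frac{\mu}{\Pi\,\Theta}, \label{KS}\\
k&=\frac{Z\,dt-t\,dZ}{1+\lambda s}-dx\cdot\hat aGx+s\Theta\,dr, \label{k}
\end{align}
where $\mu$ is the mass parameter and
\[
\Theta=-\partial_s\Phi>0,\qquad \Pi=(1+\lambda s)\det(r+\hat a).
\]

This is the Kerr--Schild metric of Gibbons, L\"u, Page and Pope \cite{GLPP}, whose $\lambda$ has the opposite sign and whose $2M$ is our $\mu$. To see this, write the squared radius in the $i$th plane as $(s+a_i^2)\mu_i^2/(1-\lambda a_i^2)$, counting the axis as a plane with $a_i=0$ when $D$ is even. Then (\ref{Phi}) is $\sum\mu_i^2=1$, and their functions $W$, $F$, $U$ are $x\cdot Gx$, $s\Theta$, $\Pi\Theta$. For $\lambda=0$ it is the Myers--Perry metric. In the background metric one has \cite{GLPP}
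\begin{equation}
k\cdot k=0,\qquad k\cdot dr=1,\qquad dr\cdot dr=1/(s\Theta). \label{prod}
\end{equation}

The numerator in (\ref{Phi}) decreases with $s$. There is therefore one positive root outside a solid, possibly flattened, ellipsoid, which for Kerr is the disk $r=0$. We cut the metric there, as is done for the Kerr disk in \cite{BN}, and put $f=0$ inside. This choice affects $H$ only on the set $\mathcal E$ defined below.

Two estimates will be needed. First, the substitution $(1-\lambda T)^{1/2}x=(r+\hat a)y$ with $|y|=1$ gives
\[
f\,d^{D-1}x=\mu\det(1-\lambda T)^{-1/2}\,r\,dr\,d\Omega(y).
\]
Thus $f$ is locally integrable, and $f=O(r^{3-D})$ at infinity. Second, (\ref{Phi}) shows that $G^{1/2}x$ is bounded and that
\[
s\Theta\,dr=\frac{r\,dx\cdot(1-\lambda T)Gx}{1+\lambda s}.
\]
Hence the coefficients of $dt$, $dx$ and $dZ$ in $k$ are bounded. For $\lambda>0$ they are $O(1/r)$ at infinity.

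Now let the hole move along an arbitrary unit vector $n$, with $\gamma=\cosh\eta$:
\begin{equation}
t-n\cdot x=e^{\eta}u,\qquad t+n\cdot x=e^{-\eta}v,\qquad b=x-(n\cdot x)n .
\end{equation}
We work in the chart $Z=[1+\lambda(b^2-uv)]^{1/2}>0$, which contains the wave front $\Sigma$, where $u=0$ and $Z^2-\lambda b^2=1$. With $N=\partial_t-n\cdot\partial_x$, we have on compact sets
\[
k=\tfrac12e^\eta k(N)\,du+O(1),\qquad
\gamma^{-1}fk^2=\frac{e^{2\eta}}{4\gamma}f\,k(N)^2du^2+O(f).
\]
Integrate against a test function, and replace $u$ by $\tau=-n\cdot x$, so that $du=2e^{-\eta}d\tau$ at fixed $v$. The remainder contributes $O(\eta e^{-\eta})$. In the first term, the two estimates give an integrable bound if $D\ge5$ or $\lambda>0$. By dominated convergence,
\begin{equation}
\gamma^{-1}fk^2\longrightarrow H\,\delta(u)\,du^2,\qquad
H=\int_{-\infty}^{\infty}f\,k(N)^2\,d\tau , \label{Hint}
\end{equation}
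in the sense of distributions. The integral runs along the null line
\begin{equation}
t=\tau,\qquad x=b-\tau n,\qquad Z=\sqrt{1+\lambda b^2}. \label{line}
\end{equation}

Since $f$ is linear in $\mu$, (\ref{Hint}) is both the limit at fixed $\gamma\mu$ and the leading term at fixed $\mu$. In the remaining case, $D=4$ and $\lambda=0$, the integral has the familiar logarithmic divergence. It is independent of $b$, and we cut it off and absorb it in $v$, as in \cite{AS,Y}.

\subsection{The Profile}

We introduce a transverse vector $c$, a number $\nu$ and a symmetric $d\times d$ matrix $B$:
\begin{equation}
c=\hat an,\qquad \nu=\sqrt{1-\lambda c^2},\qquad
B=\Big[T+\frac{\lambda}{\nu^2}(Tn)(Tn)^{\rm T}\Big]_\perp . \label{cB}
\end{equation}
Here $\perp$ denotes the block orthogonal to $n$. With $S=s+B$ we put
\begin{equation}
\begin{aligned}
F&=\frac{Z^2}{1+\lambda s}-b\cdot S^{-1}b,&\qquad
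w&=\frac{Z}{1+\lambda s}-c\cdot S^{-1}b,\\
\kappa&=\frac{1}{1+\lambda s}-c\cdot S^{-1}c,&
J&=\big[(1+\lambda s)\det S\big]^{-1/2}.
\end{aligned} \label{Fw}
\end{equation}

On the line (\ref{line}), $\Phi$ is a quadratic polynomial in $\tau$:
\begin{equation}
\Phi=\alpha\tau^2-2\tau\,n\cdot Gb+b\cdot Gb-\frac{Z^2}{1+\lambda s},\qquad
\alpha=n\cdot Gn-\frac{\lambda}{1+\lambda s}. \label{quad}
\end{equation}
In Appendix B we show that $\alpha>0$, $\lambda B<1$, and
\begin{equation}
\begin{gathered}
b\cdot Gb-\frac{(n\cdot Gb)^2}{\alpha}=b\cdot S^{-1}b,\qquad c\cdot Gb=c\cdot S^{-1}b,\\
s\alpha=\kappa,\qquad \Pi\sqrt\alpha=\nu/J .
\end{gathered} \label{ids}
\end{equation}
By the first identity, the minimum of (\ref{quad}) is $-F$. The line therefore passes twice through each value of $s>0$ for which $F>0$. On $\Sigma$,
\begin{equation}
(1+\lambda s)F=1-b\cdot(1-\lambda B)S^{-1}b \label{mono}
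\end{equation}
increases with $s$, so these values form an interval $s>s_0$. We have $s_0=0$ on the ellipsoid
\begin{equation}
\mathcal E=\{\,b=ZB^{1/2}y,\ |y|\le1\,\},
\end{equation}
while outside $\mathcal E$ the number $s_0$ is the positive zero of $F$.

Differentiating $\Phi=0$ along the line gives $\Theta\,ds/d\tau=\pm2\sqrt{\alpha F}$. From (\ref{k}) and (\ref{ids}) we then find
\begin{equation}
s\Theta\frac{dr}{d\tau}=\pm\sqrt{\kappa F},\qquad
k(N)=w\pm\sqrt{\kappa F},\qquad
f\,|d\tau|=\frac{\mu J\,|ds|}{2\nu\sqrt F}. \label{along}
\end{equation}
Adding the two branches in (\ref{Hint}), we obtain the profile
\begin{equation}
\boxed{\;H=\frac{\mu}{\nu}\int_{s_0}^\infty
\frac{w^2+\kappa F}{\sqrt{F\,(1+\lambda s)\det(s+B)}}\;ds\;} \label{main}
\end{equation}
for all rotation parameters and all directions.

This can be simplified further. Regard $Z$ and $b$ as independent variables in the cone $Z>\sqrt\lambda\,|b|$, and let $\mathcal D=\partial_Z+c\cdot\partial_b$. Then $\mathcal DF=2w$ and $\mathcal Dw=\kappa$, so that $\mathcal D^2F^{3/2}=3(w^2+\kappa F)/\sqrt F$. With $F_+=\max(F,0)$,
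\begin{equation}
\boxed{\;H=\frac{\mu}{3\nu}\,\mathcal D^2V,\qquad V=\int_0^\infty F_+^{3/2}\,J\,ds\;} \label{pot}
\end{equation}
For $\lambda=0$, $V$ has the form of the Dirichlet--Ferrers potential of an inhomogeneous ellipsoid.

\subsection{The Source}

For a metric of the form (\ref{shock}) with $T_{uu}=\gamma\varrho\,\delta(u)$, Einstein's equations reduce to \cite{HT,HI,GPY}
\begin{equation}
(\nabla_\Sigma^2-d\lambda)H=-16\pi\varrho . \label{Ein}
\end{equation}
The function (\ref{pot}) is homogeneous of degree one in $(Z,b)$. On such functions the operator in (\ref{Ein}) is the restriction to $\Sigma$ of $\Box=\partial_b^2-\lambda\partial_Z^2$, as one sees in hyperbolic polar coordinates. From (\ref{Fw}),
\[
\Box F=4\,\partial_s\log J,\qquad (\partial_bF)^2-\lambda(\partial_ZF)^2=4\,\partial_sF,
\]
and therefore
\begin{equation}
\Box\big(JF_+^{3/2}\big)=6\,\partial_s\big(JF_+^{1/2}\big).
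\end{equation}
When this is integrated over $s$, the term at infinity vanishes. The term at $s\to0$ is evaluated by substituting $b=ZS^{1/2}y/\sqrt{1+\lambda s}$, which works also when $B$ is singular. We get $\Box V=-6\mathcal M$, and
\begin{equation}
\varrho=\frac{\mu}{8\pi\nu}\,\mathcal D^2\mathcal M,\qquad
\mathcal M=Z^{d+1}\!\int_{|y|\le1}\!\sqrt{1-y^2}\;\delta^d\big(b-ZB^{1/2}y\big)\,d^dy . \label{source}
\end{equation}
The source is supported in $\mathcal E$. Outside $\mathcal E$, the shock wave is an exact vacuum solution.

We note two checks for $\lambda=0$. The integral of (\ref{source}) is $\mu d\,\Omega_d/16\pi$, where $\Omega_d$ is the area of the unit $d$-sphere. This is the Myers--Perry mass. Also, for one rotation parameter and motion in the plane of rotation, $B=cc^{\rm T}$, and $w^2+\kappa F$ becomes the bracket in Eq.~(46) of \cite{Y}, up to the orientation of $c$.

\section{Gravitational Shock Waves in Four Dimensions}

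Let $D=4$ and $\hat ax=\vec a\times x$, and let $\theta$ be the angle between $\vec a$ and $n$. We write $a=|\vec a|>0$, $\Xi=1-\lambda a^2$ and $\mu=2M$. The energy of the moving hole is $p=\gamma M/\Xi^2$. We take the $b_1$ axis along $\vec a\times n$, and in this section $c$ denotes the length $a\sin\theta$. Then (\ref{cB}) gives
\[
B={\rm diag}\big(a^2,\ a^2\cos^2\theta/\nu^2\big).
\]
Define
\begin{equation}
\begin{gathered}
\Delta=(1+\lambda s)(s+a^2),\qquad W_\pm=Z(s+a^2)\pm cb_1(1+\lambda s),\\
K_\pm=(b_1\pm cZ)^2+\nu^2b_2^2,\qquad E_\pm=Z\pm\lambda cb_1 .
\end{gathered}
\end{equation}
Substitution in (\ref{Fw}) gives $w=W_-/\Delta$, $\kappa=\nu^2(s+B_{22})/\Delta$, and
\begin{equation}
R\equiv\Delta^2\kappa F=W_-^2-K_-\Delta=W_+^2-K_+\Delta . \label{R}
\end{equation}
The integrand of (\ref{main}) now has an elementary primitive (Appendix B):
\begin{equation}
\begin{gathered}
H=\mu\int_{s_0}^\infty\frac{W_-^2+R}{\Delta^2\sqrt R}\,ds
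=\frac{2\mu}{\Xi^2}\big[\Psi(\infty)-\Psi(s_0)\big],\\
\Psi=2E_+\artanh\frac{\sqrt R}{W_+}-\frac{\sqrt R}{\Delta}\frac{d\Delta}{ds}.
\end{gathered} \label{Psi}
\end{equation}

Outside the ellipse $\mathcal E$ we have $R(s_0)=0$, and so $\Psi(s_0)=0$. Inside it, $s_0=0$ and $R(0)=a^2\sigma^2$, where
\begin{equation}
\sigma=\sqrt{(a^2Z^2-b_1^2)\cos^2\theta-\nu^2b_2^2}\,.
\end{equation}
We put $\sigma=0$ outside $\mathcal E$. At infinity, $R/s^2\to E_+^2-\lambda K_+=\nu^2$. The shock wave of a Kerr--anti-de Sitter black hole is thus
\begin{equation}
\begin{split}
\gamma H={}&8p\nu\Big[\frac\xi2\log\frac{\xi+1}{\xi-1}-1\Big]\\
&-8p\nu\,\xi\,\artanh\frac{\sigma}{aZ+b_1\sin\theta}+4p(1+\lambda a^2)\frac\sigma a,
\qquad \xi=\frac{Z+\lambda cb_1}{\nu}.
\end{split} \label{AdS4}
\end{equation}
Here $\xi$ is the hyperbolic cosine of the distance on $\Sigma$, in units of $\lambda^{-1/2}$, from the point $(Z,b_1,b_2)=(1,-c,0)/\nu$. The first line is the Hotta--Tanaka profile centered on this point, and the second line vanishes outside $\mathcal E$. So the absence of long-range spin effects persists with a negative cosmological constant, for every direction of motion.

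For $\lambda=0$, we have $\Psi=\log(4s/K_+)-1+o(1)$ at large $s$. After the constant is dropped, the shock wave of a Kerr black hole is
\begin{equation}
\gamma H=\begin{cases}
-4p\log\big[(b_1+a\sin\theta)^2+b_2^2\big]&\text{outside }\mathcal E,\\[4pt]
-8p\log\big(a+b_1\sin\theta+\sigma\big)+4p\,\sigma/a&\text{inside }\mathcal E .
\end{cases} \label{Kerr}
\end{equation}

Let us compare this with the known limits. For parallel motion, $\sigma=\sqrt{a^2-b^2}$, and (\ref{Kerr}) is the profile of \cite{BN,Y}. For perpendicular motion, the ellipse collapses and only the first line remains, again as in \cite{BN}. The term of first order in $\sin\theta$ inside $\mathcal E$ is
\[
-8p\sin\theta\;b_1\big(a-\sqrt{a^2-b^2}\big)/b^2 ,
\]
which is Eq.~(14) of the second paper of \cite{BN}.

\section{Long-Range Effects of Rotation in Higher Dimensions}

We now take $D\ge5$ and ask when $H$ agrees, outside a bounded region, with the profile of a non-rotating particle of some energy and position.

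\subsection{Flat Background}

Suppose that $H$ agrees with the profile of a particle at $b_0$. The difference of the two sources is then the Laplacian of a distribution of compact support, and so it annihilates harmonic functions. We test it on $e^{q\cdot b}$, with complex $q$ satisfying $q^2=0$. From (\ref{source}),
\[
\int\mathcal M\,e^{q\cdot b}\,d^db\ \propto\ Z^{d+1}+\frac{q\cdot Bq}{2(d+3)}Z^{d+3}+O(|q|^4),
\]
and $\mathcal D$ acts on this as $\partial_Z-c\cdot q$. At $Z=1$ we obtain
\begin{equation}
\frac{\int\varrho\,e^{q\cdot b}}{\int\varrho}
=1-\frac{2\,c\cdot q}{d}
+\frac{(c\cdot q)^2+\big(\frac{d+2}{2}-c\cdot q\big)\,q\cdot Bq}{d(d+1)}+O(|q|^4).
\end{equation}
This must equal $e^{q\cdot b_0}$. The first, second and third orders give, in turn,
\begin{equation}
b_0=-\frac2d\,c,\qquad q\cdot Bq=\frac2d(c\cdot q)^2,\qquad (d-2)(c\cdot q)^3=0 .
\end{equation}
The factor $d-2$ singles out four dimensions. For $d\ge3$ we must have $c=0$, and $q\cdot Bq$ must vanish for all null $q$. Hence $B$ is a multiple of the unit matrix.

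A simple example with visible rotation occurs for odd $D$ and $a_i=a$. Then $B=a^2$ and $|c|=a$ for every $n$. For $\rho=|b|>a$, $V$ is proportional to $Z^{d+1}\rho^{2-d}$, and (\ref{pot}) becomes
\begin{equation}
H=\frac{\mu\,\Gamma(\frac d2-1)\Gamma(\frac52)}{3\,\Gamma(\frac{d+3}2)}
\Big[d(d+1)+2(d+1)\,c\cdot\partial_b+(c\cdot\partial_b)^2\Big]\rho^{2-d}.
\end{equation}
The multipole series stops exactly at the quadrupole. For $D=5$ this may be compared with the equal-spin eikonal phase of \cite{Probe}.

\subsection{Anti-de Sitter Background}

Let $b=|b|\,\omega$ and $Z\to\infty$. By (\ref{mono}), $s_0\simeq Z^2(1-\lambda\,\omega\cdot B\omega)/\lambda$ and $(1+\lambda s)F\simeq1-s_0/s$. Also $w\simeq Z(1-\sqrt\lambda\,c\cdot\omega)/(\lambda s)$, while $\kappa F/w^2=O(Z^{-2})$. Rescaling $s$ by $s_0$ in (\ref{main}), we find
\begin{equation}
\lim_{Z\to\infty}Z^dH=\frac{\mu\lambda^{d/2-1}\sqrt\pi\,\Gamma(\frac d2+1)}{\nu\,\Gamma(\frac{d+3}2)}\;
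\frac{(1-\sqrt\lambda\,c\cdot\omega)^2}{(1-\lambda\,\omega\cdot B\omega)^{(d+2)/2}} . \label{bdy}
\end{equation}

The profile of a non-rotating particle at $(Z_0,b_0)$ is the case $\hat a=0$, with $Z$ replaced by $ZZ_0-\lambda b\cdot b_0$. Its limit is proportional to $(1-e\cdot\omega)^{-d}$, where $e=\sqrt\lambda\,b_0/Z_0$. Agreement with (\ref{bdy}) requires
\begin{equation}
(1-\sqrt\lambda\,c\cdot\omega)^4(1-e\cdot\omega)^{2d}={\rm const}\times(1-\lambda\,\omega\cdot B\omega)^{d+2} \label{poly}
\end{equation}
on the unit sphere, and hence on the complex quadric $\omega^2=1$.

Assume that $c\ne0$. Since $\lambda c^2\neq1$, the plane $\sqrt\lambda\,c\cdot\omega=1$ cuts the quadric transversally, in a complex sphere which spans that plane. If $e\ne\sqrt\lambda\,c$, there is a point of this sphere with $e\cdot\omega\ne1$. There the left side of (\ref{poly}) vanishes to order four. The order of the right side is a multiple of $d+2\ge5$, which is impossible. If $e=\sqrt\lambda\,c$, the left side is not even in $\omega$, although the right side is. Thus $c=0$. Evenness now gives $e=0$, and $B$ must again be a multiple of the unit matrix.

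\subsection{The Exceptional Cases}

In both backgrounds the condition is that $\hat an=0$ and that $T$ is a multiple of the unit matrix on $n^\perp$. It is also sufficient. The profile is then spherically symmetric and decays at infinity, and such a vacuum solution of (\ref{Ein}) is unique up to a factor, the other radial solution being $Z$. Since an invertible antisymmetric matrix has even size, we have shown the following.

{\it For $D\ge5$ and $\hat a\ne0$, the distant shock wave is that of a non-rotating particle if and only if $D$ is even, all $|a_i|$ are equal, and the hole moves along its axis. For $D=4$ it always is.}

\section{Shift and Refraction at Finite Mass}

A geodesic which crosses the wave (\ref{shock}) is shifted and refracted by \cite{DtH,PO}
\begin{equation}
\Delta v=\gamma H,\qquad \Delta\frac{db}{du}=\frac\gamma2\,\partial_bH . \label{jump}
\end{equation}
The derivative is that of the homogeneous function (\ref{pot}) at fixed $Z$. For a Kerr black hole the refraction outside $\mathcal E$ is $-4p(b+c)/|b+c|^2$. This gives the left--right asymmetry noticed in \cite{HS}, at every inclination.

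The profiles of \cite{HS} also contain corrections in powers of $M/\rho$, where $\rho=|b|$, whereas (\ref{main}) is linear in the mass. These corrections depend on the coordinates. Write the Schwarzschild metric with areal radius $r+\epsilon M$, and integrate $g(N,N)$ along (\ref{line}). The term of second order is
\begin{equation}
M^2\!\int\!\Big[-\frac{2\epsilon}{r^2}+(4-2\epsilon)\frac{\tau^2}{r^4}+\epsilon^2\frac{\rho^2}{r^4}\Big]d\tau
=\frac{\pi M^2}{\rho}\Big(2-3\epsilon+\frac{\epsilon^2}2\Big).
\end{equation}
For $\epsilon=0$ this is the correction in Eq.~(2.13) of \cite{HS}, but it changes with $\epsilon$. Beyond first order the ray cannot be treated as a straight line, and we must compare the true incoming and outgoing rays.

Let $\mathcal N$ be the phase space of affinely scaled null geodesics of the background, with symplectic form $dP\wedge dX$. Every future-directed element of $\mathcal N$ is a time translate of a line (\ref{line}) with tangent $\varpi N$, for some $n$, $b$ and $\varpi>0$. We multiply $w$ by $\varpi$ and $\kappa F$ by $\varpi^2$, and regard them as functions on $\mathcal N$ which depend on the parameter $r$. Put
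\begin{equation}
m=\frac{\mu r^2}{\Pi},\qquad \mathcal R=\kappa F+m\,(w^2-\kappa F),
\end{equation}
and let $r_\mu$ be the largest zero of $\mathcal R$, so that $r_0=\sqrt{s_0}$.

Let $D\ge5$ or $\lambda>0$, and take an incoming ray with $b$ outside $\mathcal E$. We assume that it is not captured as the mass parameter grows from $0$ to $\mu$. Precisely, $r_\mu$ is to remain a positive simple zero, with $m<1$ for $r\ge r_\mu$. In Appendix A we show that the outgoing ray is obtained by following, for unit time, the flow
\begin{equation}
\dot X=-\frac{\partial\chi}{\partial P},\qquad \dot P=\frac{\partial\chi}{\partial X},\qquad
\chi=2\int_{r_\mu}^\infty\frac{\sqrt{\mathcal R}}{1-m}\,dr-2\int_{r_0}^\infty\sqrt{\kappa F}\,dr . \label{chi}
\end{equation}
The two integrals have a common upper limit, which is sent to infinity.

This gives the shift and the refraction exactly in $\mu$. Since a boost is an isometry of the background, it gives them for every finite $\gamma$ as well. For $\varpi=1$,
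\begin{equation}
\chi=\int_{r_0}^\infty m\,\frac{w^2+\kappa F}{\sqrt{\kappa F}}\,dr+O(\mu^2)=\frac12H+O(\mu^2), \label{first}
\end{equation}
so $2\chi$ is the continuation of the profile to finite mass.

The function $\chi$ is a radial action. For $D=4$ and $\lambda=0$, the fact that the radial action generates the scattering is due to Gonzo and Shi \cite{GS}; see also \cite{KKKL}. The integrability of the geodesics in all dimensions is also known \cite{FKK}. What we add here is the explicit generator for the whole family (\ref{KS}), in terms of the data $c$ and $B$ of the shock wave.

\section{Conclusion and Discussion}

We have boosted the general Myers--Perry and Kerr--anti-de Sitter black holes to the velocity of light, with these results:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every dimension, rotation and direction, the profile is (\ref{main}), or equivalently (\ref{pot}). Its source is the distribution (\ref{source}) on an ellipsoid.
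\item In four dimensions the profile is the elementary function (\ref{AdS4}) or (\ref{Kerr}), inside as well as outside the source.
\item Rotation is invisible at long range in four dimensions, with or without a negative cosmological constant. In higher dimensions it is visible, except for equal rotation parameters and axial motion in even $D$.
\item The shift and the refraction at finite mass are generated by (\ref{chi}).
\end{enumerate}

A positive cosmological constant has not been treated. There $k$ is singular on the cosmological horizon, and (\ref{Hint}) needs a regularization. Nor have we studied the collision of two of these waves. By (iii), the incoming fields of such a collision in $D\ge5$ depend in general on the rotation even far from the sources, and (\ref{main}) supplies the data needed for a search for trapped surfaces.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}:}
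\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{Null Geodesics at Finite Mass}

We first show that the functions $w$ and $\kappa F$ on $\mathcal N$, for all values of $r$, have vanishing Poisson brackets with one another.

Let $\lambda>0$ and $X=(t,x,Z/\sqrt\lambda)\in\mathbb R^{2,D-1}$. Define an element $A$ of $so(2,D-1)$ by $AX=(Z/\lambda,\hat ax,-t/\sqrt\lambda)$, and put $\mathcal G=(s-A^2)^{-1}$. Then $\Phi=\langle X,\mathcal GX\rangle$. For a line with tangent $P$, (\ref{quad}) and (\ref{ids}) give
\[
w=-\langle P,A\mathcal GX\rangle,\qquad
\kappa F=s\big[\langle P,\mathcal GX\rangle^2-\langle P,\mathcal GP\rangle\langle X,\mathcal GX\rangle\big].
\]
The matrix of conserved charges, $L=X\langle P,\cdot\rangle-P\langle X,\cdot\rangle$, has rank two. Using $(r+A)^{-1}=(r-A)\mathcal G$, we obtain from a $2\times2$ determinant
\begin{equation}
\frac{\det(r+A+zL)}{\det(r+A)}=1+2zw+z^2(w^2-\kappa F).
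\end{equation}
The components of $L$ have the brackets of $so(2,D-1)$. The theorem of Mishchenko and Fomenko \cite{MF} states that $I(A+zL)$ and $I'(A+z'L)$ commute for any invariant polynomials $I,I'$ and any numbers $z,z'$. This proves the claim for $\lambda>0$. In the chart $(t,x)$ the functions and their brackets are continuous at $\lambda=0$, so it holds there too.

Next consider a null geodesic of (\ref{KS}). At large $r$, write its momentum as $P=P_0+\varphi\,dr$, where $P_0$ is null in the background and $\varphi$ is the small root. Then $P_0$ defines an osculating line $\ell\in\mathcal N$. By (\ref{prod}) and (\ref{along}), the null condition $P\cdot P=f(k\cdot P)^2$ reads
\[
\big(\varphi\pm\sqrt{\kappa F}\big)^2-\kappa F=m\big(w+\varphi\pm\sqrt{\kappa F}\big)^2 ,
\]
where the common factor $1/(s\Theta)$ has cancelled. Thus $\varphi$ depends only on $r$ and $\ell$:
\begin{equation}
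\varphi_\pm=\frac{mw\pm\sqrt{\mathcal R}}{1-m}\mp\sqrt{\kappa F}.
\end{equation}

Null geodesics are the characteristics of $dP\wedge dX$ on the null shell. In the coordinates $(\ell,r)$ this form is the symplectic form of $\mathcal N$ plus $d\varphi\wedge dr$. So $\ell$ follows the flow generated by $\varphi_\pm$, with $r$ as the time and with the signs of (\ref{chi}). These generators are functions of $w$ and $\kappa F$. They therefore commute and conserve $w$ and $\kappa F$, and the flow over any interval is the unit-time flow of $\int\varphi_\pm dr$. This integral converges at infinity for $D\ge5$ or $\lambda>0$. The limits of $\ell$ are the incoming and outgoing rays.

It remains to pass the turning point. Take first $\mu$ small. The geodesic is analytic in its affine parameter and in $\mu$, so we may avoid the turning point along a small half circle in the complex affine parameter. Since $r-r_0$ has a double zero on the unperturbed line, $r$ then goes once around both $r_0$ and $r_\mu$. On this path $\kappa F$ and $\mathcal R$ do not vanish, the osculating line remains defined, and $\varphi_-$ continues into $\varphi_+$. The total generator is the integral of $\varphi$ from infinity, around the two branch points, and back. The single-valued term $mw/(1-m)$ drops out, and what remains is (\ref{chi}). Expanding the contour integral in $\mu$ gives (\ref{first}).

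Finally, along the geodesic $(s\Theta\,dr/d\tau)^2=\mathcal R$, where $\tau$ is now its affine parameter. This follows at large $r$ from the formulae above, and then everywhere by analyticity. Under the assumption of Sec.~V the ray turns at $r_\mu$ and returns, so the outgoing ray is analytic in the mass parameter on $[0,\mu]$. The same is true of the flow of $\chi$. That flow exists for unit time, because it preserves the level sets of $w$ and $\kappa F$, which are compact up to time translations. The two agree for small mass, and hence on the whole interval.

\section{Matrix and Integration Formulae}

To prove (\ref{ids}), put $G'=G-\lambda nn^{\rm T}/(1+\lambda s)$. This matrix is positive because $\lambda T<1$, and so $\alpha=n\cdot G'n>0$. Since $n\cdot Tn=c^2$, the formulae for a rank-one change of a matrix give
\begin{equation}
G'^{-1}=s+T+\frac{\lambda}{\nu^2}(s+T)\,nn^{\rm T}(s+T),\qquad
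\det G'=\frac{\nu^2\det G}{1+\lambda s}.
\end{equation}
The transverse block of $G'^{-1}$ is $S$. By block inversion, for transverse $b$ and $b'$,
\begin{equation}
b'\cdot S^{-1}b=b'\cdot Gb-\frac{(n\cdot Gb')(n\cdot Gb)}{\alpha},\qquad
\det G'=\frac{\alpha}{\det S}.
\end{equation}
The choice $b'=b$ is the first identity. The choice $b'=c$ is the second, because $n\cdot G\hat an=0$. The third follows from $c\cdot Gc=n\cdot TGn=1-s\,n\cdot Gn$. The fourth follows from the two expressions for $\det G'$ and from $\det G=\det(r+\hat a)^{-2}$. Lastly, $1-\lambda B$ is the Schur complement of the entry $\nu^2$ in the positive matrix $1-\lambda T$, and so it is positive.

To prove (\ref{Psi}), let a prime now denote $d/ds$. Then $W_\pm'=E_\pm$, and direct expansion gives
\begin{equation}
\Delta'^2=\Xi^2+4\lambda\Delta,\qquad
2E_+\Delta-W_+\Delta'=\Xi W_-,\qquad
E_-\Delta'-2\lambda W_-=\Xi E_+ .
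\end{equation}
From $F>0$ and $\kappa>0$ we have $|cb_1|(1+\lambda s)<Z(s+a^2)$, so $W_+>0$ on the range of integration. The two forms of $R$ in (\ref{R}) now yield
\begin{align}
\Big(\artanh\frac{\sqrt R}{W_+}\Big)'&=\frac{\Xi W_-}{2\Delta\sqrt R},\\
\Big(\frac{\Delta'\sqrt R}{\Delta}\Big)'&=\frac{\Xi E_+W_-}{\Delta\sqrt R}-\frac{\Xi^2(W_-^2+R)}{2\Delta^2\sqrt R}.
\end{align}
Therefore $\Psi'=\Xi^2(W_-^2+R)/(2\Delta^2\sqrt R)$, as required.

\end{document}
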